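\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Red}{Red}

\begin{document}
\title[A $p$-adic Herglotz function]{A $p$-adic Herglotz function and Leopoldt's conjecture over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

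\begin{abstract}
Zagier's Kronecker limit formula expresses $L(1,\chi)$, for a ring class character $\chi$ of a real quadratic field $K$, through the Herglotz function. When $\chi$ is totally even, the non-vanishing of the corresponding $p$-adic value $L_p(1,\chi)$ is the $\chi$-part of Leopoldt's conjecture. It concerns a $2\times2$ determinant of logarithms and is not covered by the Baker--Brumer theorem. We prove that for every $K$, every odd prime $p$ and every $m$, there are infinitely many such characters of order divisible by $m$ with $L_p(1,\chi)\ne0$. The ramification of $\chi$ at one prime other than $p$ can be prescribed. Quantitative results are obtained for the discriminants $n^2-4$. We also construct a $p$-adic Herglotz function, derive its two-term and three-term functional equations, and prove a formula for $L_p(1,\chi)$ of the same shape as Zagier's.
\end{abstract}
\maketitle
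\tableofcontents

\section{Introduction}\label{intro}

Let $K$ be a real quadratic field, $\cO\subset K$ the order of discriminant $D$, and $\e>1$ the generator of its totally positive units. The Kronecker limit problem asks for the constant term $\varrho(\cB)$ at $s=1$ of $D^{s/2}$ times the zeta function of a narrow ideal class $\cB$ of $\cO$. After work of Hecke and Herglotz \cite{herglotz}, Zagier \cite{zagier} solved it by means of the \emph{Herglotz function}
\[
F(x)=\sum_{n=1}^\infty\frac{\psi(nx)-\log(nx)}{n},\qquad \psi=\Gamma'/\Gamma .
\]
Radchenko and Zagier \cite{raza} add elementary terms to $F$ to obtain a function $\cF$, in terms of which the result becomes
\begin{equation}\label{klf}
\varrho(\cB)=2\gamma\log\e+\sum_{w\in\Red(\cB)}\left\{\cF(w)-\cF(w')+\cL\Big(\frac{w'}{w}\Big)-\frac{\pi^2}{6}\right\}.
\end{equation}
Here $\cL$ is the Rogers dilogarithm, $w'$ is the conjugate of $w$, and $\Red(\cB)$ is the cycle of reduced numbers $w>1>w'>0$ attached to $\cB$.

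The function $F$ has many descendants. Vlasenko and Zagier \cite{vz} introduced higher Herglotz functions to treat the points $s=2,3,\dots$. Dixit, Gupta and Kumar \cite{dgk} placed these in a two-parameter family $\mathscr F_{k,N}$, found its functional equations, and asked which of the associated integrals have closed forms. Choie and Kumar \cite{ck} obtained a second limit formula from twisted versions.

The arithmetic interest of these functions comes from the values $L(1,\chi)$ computed by \eqref{klf}. Suppose that $\chi$ is a non-trivial character of the wide class group $\Pic(\cO)$ for some order $\cO$. We call it an \emph{even ring class character} of $K$. It cuts out a totally real field $H$, dihedral over $\Q$, and the $\chi$-part of the units of $H$ has rank two. Stark's conjecture predicts that $L(1,\chi)$ is an algebraic multiple of a $2\times2$ determinant of logarithms of these units. The products of two logarithms in Herglotz's evaluations of integrals come from quadratic $\chi$. The recent theorem of Radchenko and Wheeler \cite{rw} concerns Stark's conjecture in rank one and does not apply to these characters.

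This paper studies the same values $p$-adically, where it is not even known that they are non-zero. By Wiles's theorem \cite{wiles}, for odd $p$ we have $L_p(1,\chi)\neq0$ if and only if the $\chi$-part of \emph{Leopoldt's conjecture} holds for $H$, that is, if and only if the $p$-adic version of the above determinant is non-zero.

For quadratic $\chi$ the field $H$ is abelian, and this is Brumer's theorem \cite{brumer}. For other $\chi$, Brumer's method shows that the matrix has rank at least one, in line with Waldschmidt's bound \cite{wald} of one half for the $p$-adic rank of the units. Rank two is a problem of four exponentials type. Leopoldt's conjecture has been verified in families of fields of small degree in which units can be written down \cite{bs,fj}, and it can be propagated along certain $p$-extensions \cite{miki}. One can also force non-vanishing by twisting with characters of the cyclotomic $\Z_p$-extension, but the twists are no longer ring class characters. We know of no earlier result which, for a given pair $(K,p)$, supplies a ring class character with $L_p(1,\chi)\ne0$ whose order has a large factor prime to $p$.

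Our main result, Theorem \ref{local}, supplies such characters for every $K$ and every odd $p$. Its proof uses no units of $H$ and no transcendence theory. It rests on the following observation. For the orders $\Z[\e]$, the $p$-adic Kronecker limit constants satisfy
\[
\varrho_p(\fa)-\varrho_p(\cO)=\log_p N\fa\cdot\log_p\e+(\text{a bounded analytic function of }\e)
\]
when $\fa$ is a primitive ideal. The logarithm is unbounded on every residue disc, so the two terms can cancel for only finitely many $\e$.

Our second result, Theorem \ref{pklf}, is the $p$-adic form of \eqref{klf}. For imaginary quadratic fields, $p$-adic Kronecker limit formulas are due to Katz \cite{katz}; see also \cite{bfk}. For real quadratic fields, formulas at $s=0$ were found by Kashio \cite{kashio} and by Darmon and Dasgupta \cite{dd}. Bannai, Hagihara, Yamada and Yamamoto \cite{bhyy} express values at positive integers through $p$-adic polylogarithms in several variables. The new feature of Theorem \ref{pklf} is the reduction to functions of one variable.

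The tools we borrow are as follows. Cone decompositions are due to Zagier \cite{zagier} and Shintani \cite{shintani}, and the bounded measures to Cassou-Nogu\`es \cite{cn}. Varying a unit $p$-adically in a family is an idea found in \cite{bs}. Reaching the Herglotz function through its derivative, which is the constant term of a Barnes zeta function, follows \cite{zagier,raza}.

\section{Main results}\label{mr}

Throughout, $p$ is an odd prime, embeddings of $\overline\Q$ into $\C$ and $\C_p$ are fixed, and $|p|=1/p$. We write $\log_p$ for Iwasawa's logarithm and $L_p(s,\chi)$ for the $p$-adic $L$-function \cite{cn,dr} of the primitive Hecke character attached to $\chi$. For a prime $q$ we put $\cO_q=\cO\otimes\Z_q$.

\subsection{Non-vanishing of $L_p(1,\chi)$ and Leopoldt's conjecture}

Regarded as an id\`ele class character, a ring class character restricts to a character of $\cO_{K,q}^\times/\Z_q^\times$. We call this restriction its \emph{type at $q$}.

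\begin{theorem}\label{local}
Let $K$ be a real quadratic field, $q\ne p$ a prime, and $\phi$ a non-trivial character of finite order of $\cO_{K,q}^\times/\Z_q^\times$. Then $K$ has an even ring class character $\chi$ of type $\phi$ at $q$ such that $L_p(1,\chi)\ne0$.
\end{theorem}

\begin{corollary}\label{leo}
Let $K$ be a real quadratic field and $m\in\mathbb N$. There are infinitely many totally real dihedral extensions $H/\Q$, cyclic over $K$ of degree divisible by $m$, with the following property. For some faithful character $\chi$ of $\mathrm{Gal}(H/K)$, the logarithm map
\begin{equation}\label{leomap}
\big(\cO_H^\times\otimes_\Z\C_p\big)^\chi\longrightarrow\big(H\otimes_\Q\C_p\big)^\chi
\end{equation}
between two-dimensional spaces is an isomorphism. In other words, the $\chi$-part of Leopoldt's conjecture holds for $H$ at $p$.
\end{corollary}

We next count such characters inside a single class group. For $n\geq3$, let $\cO^{[n]}$ be the order of discriminant $n^2-4$. Let $\mathscr X_n$ be the set of non-trivial characters $\chi$ of $\Pic(\cO^{[n]})$ with $L_p(1,\chi)\ne0$.

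\begin{theorem}\label{values}
Let $q\ne p$ be an odd prime, $e=\mathrm{ord}_p(q^{p-1}-1)$ and $k\in\mathbb N$. Consider the integers $n\geq3$ with $\big(\frac{n^2-4}{q}\big)=1$, and let $\fq$ be a prime of $\cO^{[n]}$ above $q$. For all but at most $2kq^kp^{e+3}$ of these $n$, the set $\{\chi(\fq):\chi\in\mathscr X_n\}$ contains at least $k$ numbers different from $1$.
\end{theorem}

\begin{corollary}\label{density}
Let $\xi(n)\to\infty$ arbitrarily slowly. For all $n$ outside a set of density zero, $\mathscr X_n$ contains at least $(\log n)/\xi(n)$ characters of order greater than $2$.
\end{corollary}

Since $n^2-4$ is squarefree for a positive proportion of $n$, this applies in particular to Hilbert class fields. Along sparser sequences we obtain a power of the discriminant. For comparison, the class number is $O(D^{1/2+\delta})$ for every $\delta>0$.

\begin{theorem}\label{power}
Let $q\ne p$ be an odd prime, $n=q^{2i}+2$ and $D=n^2-4$. For all sufficiently large $i$, the set $\mathscr X_n$ contains $\gg_{p,q}D^{1/4}$ characters of order divisible by $q^{i-1}$.
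\end{theorem}

\subsection{The $p$-adic Herglotz function and its functional equations}

From now on
\[
\cL(z):=\mathrm{Li}_2(z)+\tfrac12\log_pz\,\log_p(1-z),
\]
where $\mathrm{Li}_2$ is Coleman's dilogarithm \cite{coleman}. A star on a double sum means that a term receives a factor $\frac12$ for each index lying at an end of its range.

Let $S$ be a proper subset of $\PP^1(\FF_p)$. Let $X_S$ be the set of $(x,y)\in\Z_p^2\setminus p\Z_p^2$ for which the reduction of $-y/x$ is not in $S$, and let $\kappa_S$ be its Haar measure. The conditions
\[
|xz+y|>p^{-1}\max(1,|z|)\qquad\text{for all }(x,y)\in X_S
\]
define a subset $\Omega_S$ of $\C_p^\times$. It is obtained from $\PP^1$ by deleting $0$, $\infty$ and finitely many closed discs. For $z\in\Omega_S$, put
\begin{equation}\label{adef}
A_S(z):=\lim_{r\to\infty}\frac1{\kappa_Sp^{2r}}\sideset{}{^*}\sum_{\substack{0\le x,y\le p^r\\(x,y)\in X_S}}\log_p(xz+y).
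\end{equation}
Define $\cF_{p,S}$, up to an additive constant, as the Coleman primitive given by
\begin{equation}\label{fdef}
d\cF_{p,S}(z)=\Big(\tfrac12\log_pz-A_S(z)\Big)\frac{dz}z .
\end{equation}
These definitions are justified in Section \ref{proofsklf}. We call $\cF_p:=\cF_{p,\emptyset}$ the \emph{$p$-adic Herglotz function}.

\begin{theorem}\label{fe}
For exactly one choice of the additive constant, we have, for all $z\in\Omega_\emptyset$,
\begin{align}
\cF_p(z)+\cF_p\Big(\frac1z\Big)&=0,\label{fe2}\\
\cF_p(z)-\cF_p(z+1)-\cF_p\Big(\frac z{z+1}\Big)&=\cL\Big(\frac1{1+z}\Big).\label{fe3}
\end{align}
\end{theorem}

These are the equations satisfied by $\cF$ in \cite{raza}, with $\pi^2$ replaced by $0$.

\subsection{The $p$-adic Kronecker limit formula}

Let $\zeta(s,\cB)$ be the sum of $N\fa^{-s}$ over the invertible integral ideals in the narrow class $\cB$ that are \emph{prime to $p$}. Let $\zeta_p(s,\cB)$ be the $p$-adic interpolation of its values at $s=1-k$, where $k>0$ and $(p-1)\mid k$. Put
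\[
\kappa:=\Big(1-\frac1p\Big)\Big(1-\Big(\frac Dp\Big)\frac1p\Big),\qquad
\varrho_p(\cB):=\lim_{s\to1}\left(\frac{\sqrt D}{\kappa}\,\zeta_p(s,\cB)-\frac{\log_p\e}{s-1}\right).
\]
The limit exists by Lemma \ref{expansion}. For a quadratic irrational $w$, let $S(w)$ consist of those reductions of $w$ and $w'$ that lie in $\PP^1(\FF_p)$, and put
\[
P_p(w):=\cF_{p,S(w)}(w)-\cF_{p,S(w)}(w')+\cL\Big(\frac{w'}w\Big).
\]

\begin{theorem}\label{pklf}
There is a constant $C$, depending only on $D$ and $p$, such that for every narrow class $\cB$,
\begin{equation}\label{pklfeqn}
\varrho_p(\cB)=C+\sum_{w\in\Red(\cB)}P_p(w).
\end{equation}
Consequently, for every non-trivial character $\chi$ of $\Pic(\cO)$,
\begin{equation}\label{lvalue}
\sqrt D\,E_\chi(1)\,L_p(1,\chi)=\kappa\sum_\cB\chi(\cB)\sum_{w\in\Red(\cB)}P_p(w).
\end{equation}
Here $E_\chi(1)$ is the algebraic number defined by \eqref{edef}. It equals $1$ if $D$ is fundamental.
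\end{theorem}

If $\big(\frac Dp\big)=-1$, then every $S(w)$ is empty, and only the function $\cF_p$ occurs. Genus characters then give counterparts of Herglotz's evaluations, of which we record one.

\begin{corollary}\label{sixty}
Let $\big(\frac{15}p\big)=-1$ and $\e=4+\sqrt{15}$. Then
\begin{multline*}
\cF_p(\e)-\cF_p\Big(\frac{5+\sqrt{15}}2\Big)-\cF_p\Big(\frac{5+\sqrt{15}}5\Big)+\frac12\cL(\e^{-2})-\cL(\e^{-1})\\
=\log_p\Big(\frac{1+\sqrt5}2\Big)\log_p\big(2+\sqrt3\big).
\end{multline*}
\end{corollary}

\section{Proofs of the non-vanishing theorems}\label{proofsnv}

\subsection{The constants $\varrho_p(\cB)$}

Let $h^+$ be the narrow class number of $\cO$ and $f$ its conductor. For an ideal $\fa$, we write $\varrho_p(\fa)$ for the value at its class. Conjugation of ideals shows that $\zeta(s,\cB)=\zeta(s,\cB^{-1})$.

For a character $\chi$ of the narrow class group, $\sum_\cB\chi(\cB)\zeta(s,\cB)$ is an Euler product. Its factor at $q\ne p$ is Tate's local zeta integral of the characteristic function of $\cO_q$, for the measure giving $\cO_q^\times$ volume one. This is a Laurent polynomial in $q^{-s}$ times the local $L$-factor. Hence
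\begin{equation}\label{edef}
\sum_\cB\chi(\cB)\zeta(s,\cB)=E_\chi(s)L^{(p)}(s,\chi).
\end{equation}
Here $L^{(p)}$ is the Hecke $L$-function without its factors above $p$, and $E_\chi(s)$ is a product, over the primes $q\mid f$ with $q\neq p$, of Laurent polynomials in $q^{-s}$ with algebraic coefficients.

\begin{lemma}\label{expansion}
The limit $\varrho_p(\cB)$ exists, and $\varrho_p(\cB)=\varrho_p(\cB^{-1})$. There is a constant $c_1$ such that
\begin{equation}\label{fourier}
\varrho_p(\cB)=c_1+\sum_{\chi\ne1}c_\chi\,\chi(\cB),\qquad c_\chi=\frac{\sqrt D}{\kappa h^+}E_\chi(1)L_p(1,\chi),
\end{equation}
where $\chi$ runs over the non-trivial characters of $\Pic(\cO)$.
\end{lemma}

\begin{proof}
A character of the narrow class group which does not factor through $\Pic(\cO)$ is totally odd. Its $L$-function vanishes at $1-k$ for even $k>0$. Inverting \eqref{edef} therefore gives
\[
\zeta_p(s,\cB)=\frac1{h^+}\sum_{\chi}\chi(\cB)E_{\chi,p}(s)L_p(s,\chi),
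\]
summed over the characters of $\Pic(\cO)$. In $E_{\chi,p}$, each $q^{-s}$ is replaced by $q^{-1}\exp((1-s)\log_pq)$. The terms with $\chi\neq1$ are analytic at $s=1$ \cite{cn,dr}. It remains to find the residue of the term $\chi=1$.

Let $d$, $h_K$, $\e_K$ and $\chi_K$ be the discriminant, class number, fundamental unit and Dirichlet character of $K$. The number $\kappa$ is the density of $\cO_p^\times$ in $\cO_p$. Counting lattice points shows that the complex function $\zeta(s,\cB)$ has residue $\kappa\log\e/\sqrt D$. Thus \eqref{edef} and Dirichlet's class number formula give
\[
h^+\kappa\,\frac{\log\e}{\sqrt D}=E_1(1)\Big(1-\frac1p\Big)\Big(1-\frac{\chi_K(p)}p\Big)\frac{2h_K\log\e_K}{\sqrt d}.
\]
As $\e$ is a power of $\e_K$, this remains true with $\log_p$ in place of $\log$. The $p$-adic zeta function of $K$ is the product of the Kubota--Leopoldt functions of $1$ and $\chi_K$. By the $p$-adic class number formula \cite[Chapter 5]{wash}, the right-hand side then becomes the residue of the term $E_{1,p}(s)L_p(s,1)$. So $\zeta_p(s,\cB)$ has residue $\kappa\log_p\e/\sqrt D$, and the lemma follows.
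\end{proof}

Let $\fb$ be an invertible ideal prime to $p$. A \emph{chain} for $\fb$ is a sequence $u_0,\dots,u_l$ of totally positive elements of $\fb$ such that
\[
u_ju_{j+1}'-u_j'u_{j+1}=N\fb\sqrt D\quad(0\le j<l),\qquad u_l=\e^{-1}u_0 .
\]
Each pair $(u_j,u_{j+1})$ is a basis of $\fb$. The cones spanned by these pairs, with their boundary rays weighted by $\frac12$, form a fundamental domain for $\e^\Z$ on the totally positive elements. Therefore
\begin{equation}\label{cones}
\zeta(s,\fb)=\sum_{j=0}^{l-1}\ \sideset{}{^*}\sum_{\substack{x,y\ge0\\ xu_j+yu_{j+1}\in\cO_p^\times}}\Big(\frac{N(xu_j+yu_{j+1})}{N\fb}\Big)^{-s}.
\end{equation}

For a root of unity $\alpha\ne1$ of order prime to $p$, let $\mu_\alpha$ be the measure
\[
c+p^r\Z_p\longmapsto\frac{\alpha^c}{1-\alpha^{p^r}}\qquad(0\le c<p^r)
\]
on $\Z_p$, minus half the Dirac measure at $0$. Its values have absolute value at most $1$.

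We use the following result of Shintani and Cassou-Nogu\`es \cite{shintani,cn}. Let $\alpha,\beta$ be two such roots of unity, let $u,v\in K$ be totally positive and linearly independent over $\Q$, and let $U$ be a non-zero coset of $p\Z_p^2$. Then
\begin{equation}\label{scn}
\sideset{}{^*}\sum_{\substack{x,y\ge0\\(x,y)\in U}}\frac{\alpha^x\beta^y}{N(xu+yv)^s}\bigg|_{s=1-k}=\int_UN(xu+yv)^{k-1}\,d\mu_\alpha(x)\,d\mu_\beta(y)\qquad(k\in\mathbb N),
\end{equation}
the left-hand side being defined by analytic continuation.

\begin{lemma}\label{compare}
Let $u_0,\dots,u_l$ be a chain for $\fb$. Let $\fa$ be an invertible integral ideal of norm $a$ prime to $p$, and suppose that each $u_j$ generates the group $\fb/\fa\fb$. Let $\mu$ be the sum, over $0\le j<l$ and over the characters $\theta\ne1$ of $\fb/\fa\fb$, of the images of $\mu_{\theta(u_j)}\times\mu_{\theta(u_{j+1})}$ under $(x,y)\mapsto xu_j+yu_{j+1}$. Then
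\begin{equation}\label{compareeqn}
\varrho_p(\fa\fb)-\varrho_p(\fb)=\log_pa\,\log_p\e+\frac{N\fb\sqrt D}\kappa\int_{\cO_p^\times}\frac{d\mu(\lambda)}{N\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
On $\fb$ we have $a\mathbf 1_{\fa\fb}-1=\sum_{\theta\ne1}\theta$, and $\theta(u_j)\ne1$ by hypothesis. So \eqref{cones} and \eqref{scn} give
\[
a^k\zeta(1-k,\fa\fb)-\zeta(1-k,\fb)=\int_{\cO_p^\times}\Big(\frac{N\lambda}{N\fb}\Big)^{k-1}d\mu(\lambda).
\]
Multiply by $\sqrt D/\kappa$, take $k=(p-1)p^r$ and let $r\to\infty$. The integrand tends uniformly to $N\fb/N\lambda$. On the left, use
\[
a^k=1+k\log_pa+O(k^2),\qquad\frac{\sqrt D}\kappa\zeta(1-k,\cB)=-\frac{\log_p\e}k+\varrho_p(\cB)+O(k).\qedhere
\]
\end{proof}

\subsection{Variation with the unit}

Now let $\cO=\cO^{[n]}$. Then $\e=(n+\sqrt{n^2-4})/2$, $\cO=\Z[\e]$ and $\sqrt D=\e-\e^{-1}$. Write
\[
\e=\eta_0(1+T_n),
\]
where $\eta_0$ is a root of unity of order prime to $p$ and $|T_n|<1$. Since $\e+\e^{-1}\in\Z$, either $\eta_0^{p-1}=1$ or $\eta_0^{p+1}=1$. So there are at most $2p$ possibilities for $\eta_0$. Since $[\Q_p(\e):\Q_p]\le2$, we have $|T_n|\le p^{-1/2}$. The pair $(\eta_0,T_n)$ determines $n$.

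An invertible integral ideal $\fa$ is \emph{primitive} if the group $\cO/\fa$ is cyclic. In that case $\cO/\fa=\Z/a\Z$, and $\e$ maps to a unit $r$ modulo $a$. We call $(a,r)$ the \emph{shape} of $\fa$. Let $\mathscr R$ be the ring of power series in $T$ whose coefficients are integers of $\C_p$.

\begin{lemma}\label{deform}
For each $\eta_0$ and each shape $(a,r)$ with $p\nmid a$, there is a power series
\[
\Delta_{a,r,\eta_0}(T)\in\log_pa\cdot\log_p(1+T)+\mathscr R
\]
with the following property. Whenever $n$ gives rise to $\eta_0$ and $\fa\subset\cO^{[n]}$ has shape $(a,r)$,
\[
\varrho_p(\fa)-\varrho_p(\cO^{[n]})=\Delta_{a,r,\eta_0}(T_n).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{compare} with $\fb=\cO$ and the chain $(\e,1)$. In the coordinates $\lambda=x\e+y$, the measure is
\[
\nu=\sum_{\alpha^a=1,\ \alpha\ne1}\mu_{\alpha^r}\times\mu_\alpha ,
\]
which does not depend on $n$. Also $N\lambda=x^2+(\e+\e^{-1})xy+y^2$. The set $X\subset\Z_p^2$ on which this form is a unit, and its Haar measure $\kappa$, depend only on $\eta_0$. With $\eta=\eta_0(1+T)$, put
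\[
\Delta_{a,r,\eta_0}(T):=\log_pa\,\log_p(1+T)+\frac{\eta-\eta^{-1}}\kappa\int_X\frac{d\nu(x,y)}{x^2+(\eta+\eta^{-1})xy+y^2}.
\]
For $(x,y)\in X$, the denominator is a unit of $\mathscr R$, and the coefficients of its inverse are continuous in $(x,y)$. The measure $\nu$ has integral values, and $|\kappa^{-1}|\le1$. So the second term lies in $\mathscr R$. At $T=T_n$ we recover \eqref{compareeqn}.
\end{proof}

\begin{lemma}\label{zeros}
Let $M(T)$ be a $k\times k$ matrix over $\mathscr R$, and let $\Lambda\in\mathrm{GL}_k(\C_p)$. Let $e\ge0$ be an integer such that the entries of $\Lambda^{-1}$ have absolute value at most $p^e$. Then
\[
\det\big(\log_p(1+T)\,\Lambda+M(T)\big)
\]
has at most $kp^{e+2}$ zeros with $|T|\le p^{-1/2}$.
\end{lemma}

\begin{proof}
Put $j=e+2$ and $\rho=p^{-1/p^j}$, so that $p^{-1/2}<\rho<1$. Let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$. If $p\nmid m$, the term of degree $mp^i$ in $\log_p(1+T)$ has norm $p^{\,i-mp^{i-j}}$. Since $p\ge3$, the exponent is at most $j-1$, with equality only for $m=1$ and $i=j$. Thus $T^{p^j}/p^j$ is the unique dominant term, and its norm is $p^{e+1}$.

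The entries of $\Lambda^{-1}M(T)$ have norm at most $p^e$. Hence
\[
\Big|\det\big(\log_p(1+T)I+\Lambda^{-1}M(T)\big)-\big(T^{p^j}/p^j\big)^k\Big|_\rho<\Big|\big(T^{p^j}/p^j\big)^k\Big|_\rho .
\]
By the Weierstrass preparation theorem, the determinant has exactly $kp^j$ zeros in $|T|\le\rho$, counted with multiplicity.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{local}]
For $t\ge0$, let $U_t=(\Z_q+q^t\cO_{K,q})^\times$. The character $\phi$ is trivial on $U_j$ for some $j\ge1$. Choose a totally positive unit $\e_1>1$ of $K$ with $\e_1\equiv1\pmod{q^j}$. Let $q^i$ be the exact power of $q$ dividing the conductor of $\Z[\e_1]$, so that $i\ge j$.

Let $\e$ run over the infinitely many positive powers of $\e_1$ congruent to $\e_1$ modulo $q^{i+1}$. For each of them, $\cO=\Z[\e]$ is the order $\cO^{[n]}$ with $n=\e+\e^{-1}$, and $\cO_q=\Z_q+q^i\cO_{K,q}$.

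Put $G_t=U_t/U_i$ for $0\le t\le i$. For $g\in G_0$, let $t(g)$ be the largest $t\le i$ with $g\in G_t$. Let $\fa_g$ be the invertible ideal whose completion is $q^{i-t(g)}g\,\cO_q$ at $q$ and is trivial at all other primes. The element $q^{i-t(g)}g$ lies in $\cO_q$ but not in $q\cO_q$. So $\fa_g$ is primitive, of some shape $(a_g,r_g)$ with
\[
a_g=q^{2(i-t(g))}.
\]
The type at $q$ of a character $\chi$ of $\Pic(\cO)$ is $g\mapsto\chi(\fa_g)$. Consider
\[
\Sigma:=\sum_{g\in G_0}\phi(g)^{-1}\big(\varrho_p(\fa_g)-\varrho_p(\cO)\big).
\]
By \eqref{fourier} and orthogonality, $\Sigma$ is $|G_0|$ times the sum of the $c_\chi$ over the characters of type $\phi$. It therefore suffices to show that $\Sigma\ne0$ for some $\e$.

By Lemma \ref{deform}, $\Sigma$ is the value at $T_n$ of the series
\begin{equation}\label{series}
\sum_{g\in G_0}\phi(g)^{-1}\Delta_{a_g,r_g,\eta_0}(T)\ \in\ \Lambda\log_p(1+T)+\mathscr R,
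\end{equation}
where, because $\phi\neq1$,
\[
\Lambda=2\log_pq\sum_{g\in G_0}\phi(g)^{-1}\big(i-t(g)\big)=-2\log_pq\sum_{t=1}^i\sum_{g\in G_t}\phi(g)^{-1}.
\]
Each inner sum is $0$ or $|G_t|$, and the one with $t=i$ is $1$. Also $\log_pq\neq0$. Hence $\Lambda\ne0$. By Lemma \ref{zeros} with $k=1$, the series \eqref{series} has finitely many zeros in $|T|\le p^{-1/2}$.

The group $G_0$ and the numbers $a_g$ do not depend on $\e$, and there are finitely many possibilities for $\eta_0$ and the $r_g$. So only finitely many series \eqref{series} arise, and $\Sigma=0$ for only finitely many $\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leo}]
Replacing $m$ by a multiple, we may assume $m\ge3$. Choose a prime $q\ne p$ which splits in $K$ and satisfies $q\equiv1\pmod m$. Then $\cO_{K,q}^\times/\Z_q^\times\cong\Z_q^\times$ has a character $\phi$ of order $m$. Theorem \ref{local} gives a character $\chi$ of order divisible by $m$ with $L_p(1,\chi)\ne0$. The field $H$ cut out by $\chi$ is totally real and dihedral over $\Q$. Taking larger and larger multiples of $m$ produces infinitely many such fields.

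The passage to \eqref{leomap} is standard. As $p$ is odd and $H/\Q$ is dihedral, $H$ is linearly disjoint over $K$ from the cyclotomic $\Z_p$-extension of $K$. Let $H_\infty/H$ be the cyclotomic $\Z_p$-extension, with group $\Gamma$. Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$p$ extension of $H_\infty$ unramified outside $p$.

Write $L_p(1-s,\chi)=G_\chi(u^s-1)$, where $G_\chi$ is a power series and $u$ is the value of the cyclotomic character at a generator $\gamma_0$ of $\Gamma$. By \cite[Theorem 1.3]{wiles}, the distinguished polynomial of $G_\chi$ is the characteristic polynomial of $\gamma_0-1$ on $(\mathfrak X\otimes\C_p)^\chi$. Since $G_\chi(0)\ne0$, we get $(\mathfrak X_\Gamma\otimes\C_p)^\chi=0$. By class field theory this space is the cokernel of \eqref{leomap}. The source and target of \eqref{leomap} have dimension two, by Dirichlet's unit theorem and the normal basis theorem.
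\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
The powers of $\fq$ are primitive. If $\fq^k$ has shape $(q^k,r)$, then $\fq^j$ has shape $(q^j,r)$ for $0\le j\le k$. Put $d_j=\varrho_p(\fq^j)-\varrho_p(\cO^{[n]})$, so that $d_{-j}=d_j$. By \eqref{fourier}, for $1\le i,j\le k$,
\begin{equation}\label{matrix}
d_i+d_j-d_{|i-j|}=-\sum_{\chi\in\mathscr X_n}c_\chi\big(\chi(\fq)^i-1\big)\big(\chi(\fq)^{-j}-1\big).
\end{equation}
So the rank of this $k\times k$ matrix is at most the number of values $\chi(\fq)\ne1$ with $\chi\in\mathscr X_n$.

By Lemma \ref{deform}, the matrix is the value at $T_n$ of $\log_p(1+T)\Lambda+M(T)$. Here $M$ has entries in $\mathscr R$ and depends only on $(r,\eta_0)$, and
\[
\Lambda=2\log_pq\cdot\big(\min(i,j)\big)_{1\le i,j\le k}.
\]
The integer matrix $(\min(i,j))$ has determinant $1$, and $|2\log_pq|=p^{-e}$. By Lemma \ref{zeros}, each pair $(r,\eta_0)$ accounts for at most $kp^{e+2}$ integers $n$ for which \eqref{matrix} is singular. There are at most $2pq^k$ pairs.
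\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
For a prime $q\ge5$, the condition $\big(\frac{n^2-4}q\big)=1$ holds on $(q-3)/2\ge q/5$ residue classes. Fix $t$ such primes different from $p$. The integers $n$ satisfying none of the $t$ conditions have density at most $(4/5)^t$.

For each of the $t$ primes, apply Theorem \ref{values} with $k=\lfloor\log Y/(2\log q)\rfloor$. Altogether there are $O(\sqrt Y\log Y)$ exceptions. For every other $n\le Y$ satisfying one of the conditions, $\mathscr X_n$ contains at least $k-1\gg\log Y$ characters with $\chi(\fq)\ne\pm1$, the implied constant depending only on the chosen primes. So the assertion fails on a set of upper density at most $(4/5)^t$. Now let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Here $D=q^{2i}(q^{2i}+4)$, so $q^i$ exactly divides the conductor. Take $i\geq2$ and use the notation $G_t$, $\fa_g$ from the proof of Theorem \ref{local}. Since $q$ is odd, the $q$-adic logarithm identifies $G_1$ with $q\cO_{K,q}/(q\Z_q+q^i\cO_{K,q})$. Hence $G_1$ is cyclic of order $q^{i-1}$, and $G_{i-1}$ is its subgroup of order $q$.

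Let $g$ generate $G_{i-1}$. Then $\fa_g$ has norm $q^2$, so its shape lies in a finite set independent of $i$. By Lemmas \ref{deform} and \ref{zeros}, $\varrho_p(\fa_g)\ne\varrho_p(\cO^{[n]})$ for all large $i$. By \eqref{fourier}, some $\chi\in\mathscr X_n$ then has $\chi(\fa_g)\ne1$. This $\chi$ is faithful on $G_1$, so $q^{i-1}$ divides its order.

Partial zeta values at negative integers are rational. Therefore $L_p(1,\sigma\circ\chi)=\sigma(L_p(1,\chi))$ for all $\sigma\in\mathrm{Gal}(\overline\Q_p/\Q_p)$, and every conjugate $\sigma\circ\chi$ lies in $\mathscr X_n$. The number of conjugates is at least the order of $p$ modulo $q^{i-1}$, which is $\gg_{p,q}q^i\gg D^{1/4}$.
\end{proof}

\section{Proofs of the functional equations and of the Kronecker limit formula}\label{proofsklf}

We use $p$-adic integration in the following form \cite{coleman,berk}. Let $W$ be the complement in the affine line over $\C_p$ of finitely many points and finitely many disjoint closed discs of $\PP^1$. There is an algebra $\mathscr S(W)$ of locally analytic functions on $W$ which contains the rigid analytic functions and the logarithms of the invertible ones. Every form in $\mathscr S(W)\,dz$ has a primitive in $\mathscr S(W)$, unique up to a constant. These algebras are compatible with restriction and with pull-back by analytic maps.

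The function $\cL$ belongs to $\mathscr S(\C_p\setminus\{0,1\})$. By \cite[\S6]{coleman}, it satisfies $\cL(1/z)=\cL(1-z)=-\cL(z)$ and
\begin{equation}\label{five}
\cL(x)+\cL(y)-\cL(xy)=\cL\Big(\frac{x(1-y)}{1-xy}\Big)+\cL\Big(\frac{y(1-x)}{1-xy}\Big).
\end{equation}

\subsection{Averages of logarithms over cones}

Let $L$ be a free $\Z_p$-module of rank two, and let $X\subset L$ be a union of non-zero cosets of $pL$. Suppose that $G$ is given on each of these cosets by a power series converging on the corresponding closed polydisc. For a basis $(u,v)$ of $L$, put
\[
V_{u,v}(G):=\lim_{r\to\infty}p^{-2r}\sideset{}{^*}\sum_{\substack{0\le x,y\le p^r\\xu+yv\in X}}G(xu+yv).
\]
This is a Volkenborn integral. The numbers $p^{-r}\sum_{0\le x<p^r}x^k$ are bounded uniformly in $r$ and $k$, and they converge to the Bernoulli numbers. So the limit exists and is continuous in $G$ for the Gauss norm.

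Call a linear form $\ell:L\to\C_p$ \emph{admissible} if $|\ell(\lambda)|>\|\ell\|/p$ for all $\lambda\in X$, where $\|\ell\|=\max_L|\ell|$. Then $\ell$ maps each coset in $X$ into a closed disc of radius $\|\ell\|/p$ not containing $0$. On such a disc $\log_p$ is analytic, so $V_{u,v}(\log_p\circ\,\ell)$ is defined.

In particular the limit \eqref{adef} exists. On the coset of $(x_0,y_0)$ we may write
\[
\log_p\big((x_0+px)z+y_0+py\big)=\log_p(x_0z+y_0)+\log_p\Big(1+p\,\frac{xz+y}{x_0z+y_0}\Big)
\]
and expand the last term. This exhibits $A_S$ as a linear combination of the functions $\log_p(x_0z+y_0)$ plus a rigid analytic function on $\Omega_S$. Thus $A_S\in\mathscr S(\Omega_S)$, and \eqref{fdef} makes sense.

For an admissible $\ell$ with $\ell(u)\ell(v)\ne0$, put
\[
b_\ell(u,v):=-\frac{V_{u,v}(\log_p\circ\,\ell)}{\ell(u)\ell(v)}.
\]
It plays the role of the divergent sum $\sum^*\ell(xu+yv)^{-2}$.

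\begin{lemma}\label{barnes}
Let $\ell$ be admissible and non-zero at all the vectors that occur below.
\begin{enumerate}
\item[(i)] We have $b_\ell(u,v)=b_\ell(u,u+v)+b_\ell(u+v,v)$.
\item[(ii)] In the setting of Lemma \textup{\ref{compare}}, take $L=\cO_p$ and $X=\cO_p^\times$. Let $v_0,\dots,v_m$ be a chain for $\fa\fb$ with $v_0=au_0$. Then
\[
a\sum_{i=0}^{m-1}b_\ell(v_i,v_{i+1})-\sum_{j=0}^{l-1}b_\ell(u_j,u_{j+1})=\int_X\frac{d\mu(\lambda)}{\ell(\lambda)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[\lambda]$ for the monomial attached to a lattice vector $\lambda$. The series
\[
Z(u,v)=\sideset{}{^*}\sum_{\substack{x,y\ge0\\ xu+yv\in X}}[xu+yv]
\]
is a rational function with denominator $(1-[pu])(1-[pv])$. Substituting $[\lambda]\mapsto e^{T\ell(\lambda)}$ turns it into a Laurent series $Z_\ell(u,v)$ in $T$. For $0\le x_0<p$ we have, coefficient by coefficient,
\[
\lim_{r\to\infty}p^{-r}\sum_{\substack{0\le x<p^r\\x\equiv x_0\,(p)}}e^{Tx}=-T\,\frac{e^{Tx_0}}{1-e^{pT}}.
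\]
When $x_0=0$, the half weights at the two ends add $T/2$, which matches the half weight in $Z$. It follows that
\begin{equation}\label{gen}
\frac{V_{u,v}(e^{T\ell})}{\ell(u)\ell(v)}=T^2Z_\ell(u,v).
\end{equation}

Subdividing a cone gives $Z(u,v)=Z(u,u+v)+Z(u+v,v)$. In (ii) the two chains subdivide the same cone. So the relation $a\mathbf 1_{\fa\fb}-1=\sum_{\theta\ne1}\theta$ gives
\[
a\sum_iZ_\ell(v_i,v_{i+1})-\sum_jZ_\ell(u_j,u_{j+1})=\int_Xe^{T\ell}\,d\mu .
\]
Here we used that the integral of $e^{Tx}$ against $\mu_\alpha$ over $x_0+p\Z_p$ is $\alpha^{x_0}e^{Tx_0}/(1-\alpha^pe^{pT})$, diminished by $\frac12$ if $x_0=0$.

Now compare coefficients, using \eqref{gen}. We find that (i) and (ii) hold for every polynomial $g$, provided that $b_\ell(u,v)$ is replaced by $V_{u,v}(g\circ\ell)/(\ell(u)\ell(v))$ and $\ell^{-2}$ by $g''\circ\ell$. Both sides are continuous in $g$ on the Banach algebra of analytic functions on the finite union of closed discs described above. By the $p$-adic Runge theorem, polynomials are dense in this algebra. We may therefore take $g=-\log_p$.
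\end{proof}

\begin{proof}[Proof of Theorem \ref{fe}]
Write $A=A_\emptyset$. The domain $\Omega_\emptyset$ is stable under $\mathrm{GL}_2(\Z)$. Exchanging $x$ and $y$ in \eqref{adef} gives $A(1/z)=A(z)-\log_pz$. So the left-hand side of \eqref{fe2} has zero differential. It is thus constant, and it vanishes for exactly one normalization.

Lemma \ref{barnes}(i), with $X=X_\emptyset$, $\ell(u)=z$ and $\ell(v)=1$, reads
\[
\frac{A(z)}z=\frac{A\big(\frac z{z+1}\big)+\log_p(z+1)}{z(z+1)}+\frac{A(z+1)}{z+1}.
\]
By \eqref{fdef}, the derivative of the left-hand side of \eqref{fe3} is therefore
\[
\frac{\log_pz}{2(z+1)}-\frac{\log_p(z+1)}{2z}=\frac d{dz}\cL(-z)=\frac d{dz}\cL\Big(\frac1{1+z}\Big).
\]
Hence the two sides of \eqref{fe3} differ by a constant. Both change sign under $z\mapsto1/z$, so the constant is $0$.
\end{proof}

\subsection{Integration from one embedding to the other}

Take $L=\cO_p$ and $X=\cO_p^\times$. For $z\in\C_p$, consider the linear form
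\[
\ell_z(\lambda)=z\lambda+(1-z)\lambda'.
\]
Let $W$ be the set of $z$ for which $\ell_z$ is admissible. It is the complement in $\PP^1$ of finitely many closed discs, one of which contains $\infty$, and it contains $0$ and $1$. We tacitly remove from $W$ the zeros of $z\mapsto\ell_z(u)$ for the finitely many $u\in K^\times$ under consideration.

\begin{lemma}\label{edge}
Let $u,v\in K\setminus\Q$ form a $\Z_p$-basis of $\cO_p$. Put $w=u/v$ and $\delta=uv'-u'v$. Then
\begin{equation}\label{edgeeqn}
\frac\delta\kappa\int_0^1b_{\ell_z}(u,v)\,dz=P_p(w)+c(u)-c(v)-\frac12\log_p\delta\,\log_p\frac w{w'},
\end{equation}
where
\[
c(u):=\frac12\log_p(u-u')\log_p\frac u{u'}-\frac14\big(\log_p^2u-\log_p^2u'\big)-\cL\Big(\frac{u'}u\Big).
\]
Moreover, $c(au)=c(u)$ for $a\in\Q^\times$.
\end{lemma}

\begin{proof}
The last assertion is immediate from the definition.

The form $N(xu+yv)$ is primitive over $\Z_p$, and its roots are $-y/x=w$ and $-y/x=w'$. So $xu+yv\in\cO_p^\times$ exactly when $(x,y)\in X_S$, where $S=S(w)$. In particular $\kappa_S=\kappa$.

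Write $\ell_u=\ell_z(u)$, $\ell_v=\ell_z(v)$ and $t=\ell_u/\ell_v$. The map $z\mapsto t$ sends $W$ into $\Omega_S$, and it sends $0,1$ to $w',w$. We have
\begin{equation}\label{wronsk}
(u-u')\ell_v-(v-v')\ell_u=\delta,
\end{equation}
so $dt/t=\delta\,dz/(\ell_u\ell_v)$. By \eqref{adef} and \eqref{fdef},
\begin{align}\label{beta}
\frac\delta\kappa\,b_{\ell_z}(u,v)\,dz&=-\big(A_S(t)+\log_p\ell_v\big)\frac{dt}t\nonumber\\
&=d\cF_{p,S}(t)-\frac14\,d\big(\log_p^2\ell_u-\log_p^2\ell_v\big)+\frac12\Big(\log_p\ell_u\,\frac{d\ell_v}{\ell_v}-\log_p\ell_v\,\frac{d\ell_u}{\ell_u}\Big).
\end{align}
Put $\tau=\tau(z)=(u-u')\ell_v/\delta$. By \eqref{wronsk}, $1-\tau=-(v-v')\ell_u/\delta$. Since
\[
d\cL(\tau)=\tfrac12\big(\log_p\tau\ d\log_p(1-\tau)-\log_p(1-\tau)\ d\log_p\tau\big),
\]
the last term of \eqref{beta} equals
\[
-d\cL(\tau)+\frac12\log_p\frac{u-u'}\delta\,\frac{d\ell_u}{\ell_u}-\frac12\log_p\frac{v-v'}\delta\,\frac{d\ell_v}{\ell_v}.
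\]
Finally, take $x=u'/u$ and $y=v/v'$ in \eqref{five}. The two arguments on its right-hand side are $1-\tau(0)$ and $\tau(1)$. Hence
\[
\cL(\tau(0))-\cL(\tau(1))=\cL\Big(\frac{w'}w\Big)+\cL\Big(\frac{v'}v\Big)-\cL\Big(\frac{u'}u\Big).
\]
Integrating \eqref{beta} from $0$ to $1$ now gives \eqref{edgeeqn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pklf}]
For a chain $u_0,\dots,u_l$ for $\fb$, put
\[
\Pi(\fb):=\sum_{j=0}^{l-1}P_p(u_j/u_{j+1}).
\]
Multiplying $\fb$ and all vectors by a totally positive element prime to $p$ changes neither this sum nor any term of \eqref{compareeqn}. We may therefore assume that the finitely many vectors in each step below are irrational.

We first show that $\Pi(\fb)$ does not depend on the chain. By Lemmas \ref{barnes}(i) and \ref{edge},
\[
P_p\Big(\frac uv\Big)=P_p\Big(\frac u{u+v}\Big)+P_p\Big(\frac{u+v}v\Big)
\]
for every basis $(u,v)$ of $\fb$. Extend the chain by $u_{j+l}=\e^{-1}u_j$. Then $u_{j-1}+u_{j+1}=n_ju_j$ with integers $n_j\ge1$. If some $n_j=1$, which forces $l\ge2$, we can delete $u_j$ and its multiples by powers of $\e$ without changing $\Pi(\fb)$. After finitely many deletions, all $n_j\ge2$. The ratios $u_j/u_{j+1}$ then form the cycle of reduced numbers attached to $\fb$; see \cite{zagier}. Thus $\Pi(\fb)$ is the sum in \eqref{pklfeqn}. Whether this cycle is labelled by the class of $\fb$ or by its inverse is immaterial, by Lemma \ref{expansion}.

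Now let two narrow classes be given. Choose $\fb$ prime to $p$ in the first, with a chain $u_0,\dots,u_l$. By Chebotarev's theorem, there is a prime ideal $\fa$ of arbitrarily large prime norm $a$ such that $\fa\fb$ lies in the second. For large $a$, no $u_j$ lies in $\fa\fb$, so Lemma \ref{compare} applies. The vectors $au_0$ and $au_l$ are primitive in the lattice $\fa\fb$. A unimodular subdivision of the cone which they span is a chain $v_0=au_0,\dots,v_m=au_l$ for $\fa\fb$.

Take $\ell=\ell_z$ in Lemma \ref{barnes}(ii), multiply by $N\fb\sqrt D/\kappa$, and integrate from $0$ to $1$. On the left we use Lemma \ref{edge}, with $\delta=aN\fb\sqrt D$ for the $v_i$ and $\delta=N\fb\sqrt D$ for the $u_j$. The terms $c(\cdot)$ telescope, and what remains of them cancels because $c(au)=c(u)$. Along either chain, the product of the ratios $w/w'$ is $\e^2$. So the left-hand side becomes
\[
\Pi(\fa\fb)-\Pi(\fb)-\log_pa\,\log_p\e .
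\]
On the right, the function
\[
z\longmapsto\int_{\cO_p^\times}\frac{z\,d\mu(\lambda)}{\lambda'\,\ell_z(\lambda)}
\]
is a rigid analytic primitive of $\int\ell_z^{-2}\,d\mu$ on $W$. It vanishes at $0$ and equals $\int d\mu(\lambda)/N\lambda$ at $1$. Comparison with \eqref{compareeqn} gives
\[
\Pi(\fa\fb)-\Pi(\fb)=\varrho_p(\fa\fb)-\varrho_p(\fb).
\]
This proves \eqref{pklfeqn}. Formula \eqref{lvalue} follows from Lemma \ref{expansion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sixty}]
For $D=60$ we have $h^+=4$ and $|\Pic(\cO)|=2$. The non-trivial character $\chi$ of $\Pic(\cO)$ is the genus character of $60=5\cdot12$. Since $p$ is inert, $\kappa=1-p^{-2}$. The $p$-adic class number formulas for $\Q(\sqrt5)$ and $\Q(\sqrt3)$ give
\[
\sqrt{60}\,L_p(1,\chi)=4\kappa\,\log_p\Big(\frac{1+\sqrt5}2\Big)\log_p\big(2+\sqrt3\big).
\]
So the number $c_\chi$ of \eqref{fourier} is the right-hand side of the corollary.

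The principal cycle is $\{\e\}$. The numbers $w_0=(5+\sqrt{15})/2$ and $w_1=(5+\sqrt{15})/5$ form the cycle of the form $2x^2-10xy+5y^2$, on whose class $\chi=-1$. By \eqref{fourier} and \eqref{pklfeqn},
\[
P_p(\e)-P_p(w_0)-P_p(w_1)=2c_\chi .
\]
Now use $\e'=1/\e$, $w_0'=1/w_1$, $w_1'=1/w_0$, $w_0w_1=\e$ and \eqref{fe2}.
\end{proof}

\section{Concluding Remarks}\label{cr}

We have shown that, over any real quadratic field and at any odd prime, Leopoldt's conjecture holds for even ring class characters whose orders are multiples of any given integer. We end with the limits of these results and the questions they suggest.\\

(1) The method does not decide whether $L_p(1,\chi)\ne0$ for a character given in advance, and it does not prove Leopoldt's conjecture for all of $H$. It controls a divisor of the order of $\chi$, but not the order itself. Can one obtain characters of order exactly $m$, or a positive proportion of the characters of a large class group?\\

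(2) Theorem \ref{local} prescribes the type at a single prime. For a type ramified at two primes, the coefficient of $\log_p(1+T)$ in \eqref{series} vanishes, because $\log_pN\fa$ is additive. One would have to show that the remaining bounded power series is not identically zero.\\

(3) We have not determined the constant $C$ in \eqref{pklfeqn}, which plays no role for non-trivial characters. Formula \eqref{klf} suggests that it is $\log_p\e$ times an expression involving a $p$-adic Euler constant.\\

(4) In the proof of Lemma \ref{barnes}, one may take $g(t)=t^{2-2k}$ in place of $-\log_pt$. This should lead to $p$-adic versions of the higher Herglotz functions of \cite{vz}. Is there also a $p$-adic version of the function $\mathscr F_{k,N}$ of \cite{dgk} for $N>1$?\\

(5) Stark's conjecture for the characters studied here is not proved in this paper, in either its complex or its $p$-adic form. It predicts that the sums in \eqref{klf} and \eqref{pklfeqn}, weighted by $\chi$, are given by one quadratic expression in logarithms of units, up to Euler factors at $p$. It would be interesting to know whether the agreement in shape between the two formulas can be used to relate the two conjectures.

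\begin{thebibliography}{99}

\bibitem{bfk} K.~Bannai, H.~Furusho and S.~Kobayashi, \emph{$p$-adic Eisenstein--Kronecker series for CM elliptic curves and the Kronecker limit formulas}, arXiv:0807.4007.

\bibitem{bhyy} K.~Bannai, K.~Hagihara, K.~Yamada and S.~Yamamoto, \emph{$p$-adic polylogarithms and $p$-adic Hecke $L$-functions for totally real fields}, J. Reine Angew. Math. \textbf{791} (2022).

\bibitem{berk} V.~G.~Berkovich, \emph{Integration of One-forms on $p$-adic Analytic Spaces}, Ann. of Math. Stud. 162, Princeton, 2007.

\bibitem{brumer} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

\bibitem{bs} J.~Buchmann and J.~W.~Sands, \emph{Leopoldt's conjecture in parameterized families}, Proc. Amer. Math. Soc. \textbf{104} (1988), 43--48.

\bibitem{cn} P.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979), 29--59.

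\bibitem{ck} Y.~Choie and R.~Kumar, \emph{Kronecker second limit formula for real quadratic fields}, arXiv:2510.10554.

\bibitem{coleman} R.~F.~Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982), 171--208.

\bibitem{dd} H.~Darmon and S.~Dasgupta, \emph{Elliptic units for real quadratic fields}, Ann. of Math. \textbf{163} (2006), 301--346.

\bibitem{dr} P.~Deligne and K.~A.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem{dgk} A.~Dixit, R.~Gupta and R.~Kumar, \emph{Extended higher Herglotz functions I. Functional equations}, arXiv:2107.02607.

\bibitem{fj} F.~Ferri and H.~Johnston, \emph{Applications of representation theory and of explicit units to Leopoldt's conjecture}, preprint, 2023.

\bibitem{herglotz} G.~Herglotz, \emph{\"Uber die Kroneckersche Grenzformel f\"ur reelle, quadratische K\"orper I}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{75} (1923), 3--14.

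\bibitem{kashio} T.~Kashio, \emph{On a $p$-adic analogue of Shintani's formula}, J. Math. Kyoto Univ. \textbf{45} (2005), 99--128.

\bibitem{katz} N.~M.~Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976), 459--571.

\bibitem{miki} H.~Miki, \emph{On the Leopoldt conjecture on the $p$-adic regulators}, J. Number Theory \textbf{26} (1987), 117--128.

\bibitem{rw} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{raza} D.~Radchenko and D.~Zagier, \emph{Arithmetic properties of the Herglotz function}, arXiv:2012.15805.

\bibitem{shintani} T.~Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{23} (1976), 393--417.

\bibitem{vz} M.~Vlasenko and D.~Zagier, \emph{Higher Kronecker ``limit'' formulas for real quadratic fields}, J. Reine Angew. Math. \textbf{679} (2013), 23--64.

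\bibitem{wald} M.~Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{wash} L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{wiles} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. \textbf{131} (1990), 493--540.

\bibitem{zagier} D.~Zagier, \emph{A Kronecker limit formula for real quadratic fields}, Math. Ann. \textbf{213} (1975), 153--184.

\end{thebibliography}
\end{document}
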